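\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\finishproof}{\hfill $\Box$ \vspace{3mm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}

\begin{document}

\title{On the Birkhoff map of KdV and symplectic duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kappeler, Serier, and Topalov that the Birkhoff map of KdV is
a real analytic diffeomorphism $H^\al_0(\T)\to\h^{\al+1/2}$ for $-1\le\al\le 0$. The proof uses
only that this map is a canonical diffeomorphism on $H^{-1}_0(\T)$ which fixes the origin.
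\end{abstract}

\section{Introduction}
Kappeler, M\"ohr, and Topalov \cite{KMT} constructed Birkhoff coordinates for the Korteweg - de Vries
equation (KdV) on a phase space of distributions on $\T=\R/\Z$, extending those of \cite{KP}.
These coordinates form a canonical real analytic diffeomorphism
\[
\Om : H^{-1}_0(\T)\to\h^{-1/2},\qquad \Om(0)=0\,.
\]
Here $H^\al_0(\T)$ consists of the real elements of $H^\al(\T)$ with mean zero, and $\h^\al$ is the
space of real sequences $z=(x_k,y_k)_{k\ge 1}$ for which
\[
\|z\|_\al^2:=\sum_{k\ge 1}k^{2\al}(x_k^2+y_k^2)
\]
is finite. The purpose of this note is to give a simple proof of the following result. Its first
assertion is the main theorem of Kappeler, Serier, and Topalov \cite{KST}. The second one is obtained
at no extra cost.

\begin{Th}\label{Th:main}
Let $-1\le\al\le 0$. Then $\Om$ restricts to a real analytic diffeomorphism from $H^\al_0(\T)$ onto
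$\h^{\al+1/2}$. More generally, for every $p\in H^{-1}_0(\T)$ the map
\[
H^\al_0(\T)\to\h^{\al+1/2},\qquad u\mapsto\Om(p+u)-\Om(p),
\]
is well defined and is a real analytic diffeomorphism.
\end{Th}

As in \cite{KST}, this has a consequence for Hill's operator $-\frac{d^2}{dx^2}+q$ with a real
potential $q\in H^{-1}(\T)$. Write $\la_0<\la_1\le\la_2<\la_3\le\dots$ for its eigenvalues with
periodic boundary conditions on $[0,2]$, and $\ga_k(q):=\la_{2k}-\la_{2k-1}$ for the length of
the $k$'th gap.

\begin{Th}[\cite{KST}]\label{Th:gaps}
Let $-1\le\al\le 0$. A real potential $q\in H^{-1}(\T)$ belongs to $H^\al(\T)$ exactly when
$\sum_{k\ge 1}k^{2\al}\ga_k(q)^2<\infty$.
\end{Th}

\vspace{0.3cm}

\noindent{\em Method of proof:} Since $\Om$ is canonical, its differential and the inverse of its
differential are transposes of each other, up to the two Poisson tensors. Transposition turns
bounds on $H^{-1}_0(\T)$ into bounds on its symplectic dual, which is $L^2_0(\T)$. Hence $d_q\Om$
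is an isomorphism $L^2_0(\T)\to\h^{1/2}$ at {\em every} point $q\in H^{-1}_0(\T)$, however rough.
Linear interpolation gives the same for the spaces in between, and integration along line segments
carries the result from the differentials to $\Om$ and $\Om^{-1}$.
This also accounts for the range $-1\le\al\le 0$: it is the interval with endpoint $-1$ that is
symmetric about the symplectic exponent $-1/2$.

The only input on KdV is the existence of $\Om$ on $H^{-1}_0(\T)$, stated as Theorem \ref{Th:KMT}
in the Appendix. Nothing is assumed about $\Om$ on any smaller space, not even that it maps
$L^2_0(\T)$ into $\h^{1/2}$.

\vspace{0.3cm}

\noindent{\em Related work:} The proof in \cite{KST} also starts from Theorem \ref{Th:KMT}. In
addition it relies on a second result of \cite{KMT}, namely that $\Om$ maps $H^\al_0(\T)$
bianalytically onto an open subset of $\h^{\al+1/2}$. Surjectivity is then proved by contradiction,
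using the flows of the angle variables to move a potential, one action at a time, into a neighborhood of
zero. The argument below needs neither this second result nor the flows, and it does not involve actions
or angles. It shares with \cite{KST} the observation that Hamiltonian vector fields on
$H^{-1}_0(\T)$ take values in $L^2_0(\T)$.

Theorem \ref{Th:gaps}, and with it the surjectivity, can also be reached by a direct spectral analysis
of Hill's operator, which covers general weights -- see Djakov and Mityagin \cite{DM}. Spectral
asymptotics are likewise the basis of the analogue of Theorem \ref{Th:main} for Fourier--Lebesgue
spaces in \cite{KMMT}. Interpolation theorems for nonlinear analytic maps, such as those in
\cite{KSST}, require bounds for the map on balls at both ends of the scale; here only linear
operators are interpolated.

The linear step of the proof is a known device in the theory of symplectic Hilbert scales
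(for this theory see \cite{Ku}). The closest instance known to us is due to Kuksin and Perelman
\cite[\S\,2, proof of Proposition 2.3]{KuP}. To bound the smoothing order of a normalizing
transformation for KdV, they use the symplectic identity and interpolation to show that the transposed
differential of a symplectic germ on $H^m_0$, $m\ge 1$, acts on $H^s_0$ for $-m\le s\le m+1$.
For related uses of duality see \cite{BG} and \cite[\S\,2.3]{Hu}. What we add is the remark that on a
phase space {\em below} the symplectic exponent this device gains regularity, and that the gain
can be integrated to give all of Theorem \ref{Th:main}.

\section{Proof of Theorem \ref{Th:main}}
We abbreviate $H^\al_0(\T)$ by $H^\al_0$ and write $\LL(X,Y)$ for the Banach space of bounded linear
operators from $X$ to $Y$. Let $\Psi:=\Om^{-1}$ and, for $q\in H^{-1}_0$,
\[
A(q):=d_q\Om,\qquad B(q):=A(q)^{-1}=d_{\Om(q)}\Psi\,.
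\]
Fix $-1\le\al\le 0$. By Lemma \ref{Lem:diff} below, $A$ and $B$ are real analytic on all of $H^{-1}_0$
as maps into $\LL(H^\al_0,\h^{\al+1/2})$ and $\LL(\h^{\al+1/2},H^\al_0)$, respectively.

Fix $p\in H^{-1}_0$ and put $w:=\Om(p)$. The maps
\[
F(u):=\Om(p+u)-w,\qquad G(z):=\Psi(w+z)-p
\]
are mutually inverse bijections between $H^{-1}_0$ and $\h^{-1/2}$. By the fundamental theorem of
calculus in these two spaces,
\begin{equation}\label{e:segments}
F(u)=\int_0^1A(p+tu)\,u\,dt,\qquad G(z)=\int_0^1B\big(\Psi(w+tz)\big)\,z\,dt\,.
\end{equation}
If $u\in H^\al_0$, the first integrand is a continuous curve in $\h^{\al+1/2}$, so that
$F(u)\in\h^{\al+1/2}$. If $z\in\h^{\al+1/2}$, the second integrand is a continuous curve in $H^\al_0$,
so that $G(z)\in H^\al_0$. Thus $F$ maps $H^\al_0$ bijectively onto $\h^{\al+1/2}$, with inverse $G$.

To see that $F$ is analytic near a point $u\in H^\al_0$, expand $A(p+u+v)=\sum_{n\ge 0}A_n(v)$ for
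small $v\in H^\al_0$. Here $A_n$ is a bounded $n$-homogeneous polynomial with values in
$\LL(H^\al_0,\h^{\al+1/2})$, and $\sum_n\|A_n\|r^n<\infty$ for some $r>0$. Then
\[
F(u+v)-F(u)=\int_0^1A(p+u+tv)\,v\,dt=\sum_{n\ge 0}\frac{A_n(v)\,v}{n+1}\,,
\]
which is a convergent power series from the ball of radius $r$ in $H^\al_0$ to $\h^{\al+1/2}$.
The same computation, with the real analytic map $B\circ\Psi$ in place of $A$, applies to $G$.
This proves the second assertion of the theorem. The first one is the case $p=0$, as $\Om(0)=0$.
\finishproof

It remains to prove the statement on the differentials.

\begin{Lemma}\label{Lem:diff}
Let $-1\le\al\le 0$. For every $q\in H^{-1}_0$, the operators $A(q)$ and $B(q)$ restrict to bounded
operators between $H^\al_0$ and $\h^{\al+1/2}$, and the maps
\[
A: H^{-1}_0\to\LL(H^\al_0,\h^{\al+1/2}),\qquad B: H^{-1}_0\to\LL(\h^{\al+1/2},H^\al_0)
\]
are real analytic.
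\end{Lemma}
\noindent{\em Proof of Lemma \ref{Lem:diff}.}
For $\al=-1$ this holds because $\Om$ and $\Psi$ are real analytic.

Next let $\al=0$. The $L^2$- and $\ell^2$-pairings, both denoted by $\langle\cdot,\cdot\rangle$,
identify the dual of $H^{-1}_0$ with $H^1_0$ and the dual of $\h^{-1/2}$ with $\h^{1/2}$.
The transposes
\[
A(q)^*:\h^{1/2}\to H^1_0,\qquad B(q)^*:H^1_0\to\h^{1/2}
\]
are therefore bounded, inverse to each other, and real analytic in $q\in H^{-1}_0$.
Let $J(x_k,y_k)_{k\ge 1}:=(y_k,-x_k)_{k\ge 1}$. The operator $A(q)^*$ sends the standard basis vectors
to the gradients $\frac{\partial x_k}{\partial q}$, $\frac{\partial y_k}{\partial q}$. Hence the canonical
relations \eqref{e:canonical} say that
\[
\langle A(q)^*\xi,\,\partial_xA(q)^*\eta\rangle=\langle\xi,J\eta\rangle
\]
whenever $\xi$ and $\eta$ are standard basis vectors. Both sides are continuous bilinear forms on
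$\h^{1/2}$, so the identity holds for all $\xi,\eta\in\h^{1/2}$. In other words,
\begin{equation}\label{e:poisson}
A(q)\,\partial_x\,A(q)^*\eta=J\eta\qquad\mbox{for all }\eta\in\h^{1/2}.
\end{equation}
Note that $\partial_x:H^1_0\to L^2_0$ and $J:\h^{1/2}\to\h^{1/2}$ are isomorphisms. Given
$u\in L^2_0$, take $\eta=B(q)^*\partial_x^{-1}u$ in \eqref{e:poisson}. Given $z\in\h^{1/2}$, take
$\eta=J^{-1}z$ and apply $B(q)$. This yields
\begin{equation}\label{e:duality}
A(q)|_{L^2_0}=J\,B(q)^*\,\partial_x^{-1},\qquad B(q)|_{\h^{1/2}}=\partial_x\,A(q)^*J^{-1}.
\end{equation}
The right-hand sides are real analytic functions of $q\in H^{-1}_0$ with values in
$\LL(L^2_0,\h^{1/2})$ and $\LL(\h^{1/2},L^2_0)$. This settles the case $\al=0$.

Finally let $-1<\al<0$. Expand $A$ in its Taylor series at a given point, once in
$\LL(H^{-1}_0,\h^{-1/2})$ and once in $\LL(L^2_0,\h^{1/2})$. The coefficients of the second series are
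the restrictions of those of the first, since both series represent the same map into
$\LL(L^2_0,\h^{-1/2})$. By linear interpolation (Lemma \ref{Lem:interpolation} in the Appendix), the
norm of each coefficient with values in $\LL(H^\al_0,\h^{\al+1/2})$ is at most the larger of its two
endpoint norms. So the series converges in $\LL(H^\al_0,\h^{\al+1/2})$ as well. The same argument
applies to $B$.
\finishproof

\section{Proof of Theorem \ref{Th:gaps}}
We recall the deduction given in \cite{KST}. Adding a constant to $q$ changes neither its regularity
nor its gap lengths, so we may assume $q\in H^{-1}_0$. By Theorem \ref{Th:main} and the injectivity of
$\Om$, one has $q\in H^\al_0$ if and only if $\Om(q)=(x_k,y_k)_{k\ge 1}$ lies in $\h^{\al+1/2}$.
By Proposition \ref{Prop:gaps} in the Appendix, $k^{2\al+1}(x_k^2+y_k^2)$ lies between two fixed positive
multiples of $k^{2\al}\ga_k(q)^2$ for all large $k$. Hence $\Om(q)\in\h^{\al+1/2}$ if and only if
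$\sum_k k^{2\al}\ga_k(q)^2<\infty$.
\finishproof

\section{Appendix}
Here we state the two results quoted from \cite{KMT} and recall the interpolation inequality used above.

If $f$ is a $C^1$-function on $H^{-1}_0$, its $L^2$-gradient $\frac{\partial f}{\partial q}$ is the
element of $H^1_0$ that represents $d_qf$. The Gardner bracket of two such functions is
\[
\{f,g\}:=\int_\T\frac{\partial f}{\partial q}\,\partial_x\frac{\partial g}{\partial q}\,dx\,.
\]

\begin{Th}[\cite{KMT}]\label{Th:KMT}
The Birkhoff map $\Om=(x_k,y_k)_{k\ge 1}: H^{-1}_0\to\h^{-1/2}$ is a bijection with $\Om(0)=0$, and both
$\Om$ and $\Om^{-1}$ are real analytic. At every point of $H^{-1}_0$ and for all $m,n\ge 1$,
\begin{equation}\label{e:canonical}
\{x_m,y_n\}=\delta_{mn},\qquad\{x_m,x_n\}=\{y_m,y_n\}=0\,.
\end{equation}
\end{Th}

The next statement follows from the asymptotics $8\pi kI_k/\ga_k^2\to 1$ of the actions
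$I_k=(x_k^2+y_k^2)/2$, together with the fact that $I_k$ and $\ga_k$ vanish simultaneously. It is
needed only for Theorem \ref{Th:gaps}.

\begin{Prop}[{\cite[\S\,3]{KMT}}]\label{Prop:gaps}
For each $q\in H^{-1}_0$ there is $k_0\ge 1$ such that
\[
\tfrac12\,\ga_k(q)^2\le 8\pi k\,I_k(q)\le\tfrac32\,\ga_k(q)^2\qquad(k\ge k_0)\,.
\]
\end{Prop}

For $q=\sqrt2\sum_{k\ge 1}(a_k\cos 2\pi kx+b_k\sin 2\pi kx)$ we use the norm
$\|q\|_{H^\al_0}^2=\sum_{k\ge 1}k^{2\al}(a_k^2+b_k^2)$. Then $q\mapsto(k^{-1/2}a_k,k^{-1/2}b_k)_{k\ge 1}$ is an
isometry of $H^\al_0$ onto $\h^{\al+1/2}$ for all $\al$ at once. With this identification and $s=\al+1/2$,
the inequality used in Lemma \ref{Lem:diff} is the following classical one, a special case of \cite{SW}.
We include the usual three lines argument.

\begin{Lemma}\label{Lem:interpolation}
Let $T$ be a linear operator on $\h^{-1/2}$ which leaves $\h^{1/2}$ invariant and has norm at most $M$
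on both spaces. Then, for $|s|\le 1/2$, it leaves $\h^s$ invariant and has norm at most $M$ there.
\end{Lemma}
\noindent{\em Proof of Lemma \ref{Lem:interpolation}.}
Complexify $T$, which does not change its norms, and extend $\langle\cdot,\cdot\rangle$ bilinearly.
Let $\Lambda^\zeta$ multiply the $k$'th pair of a sequence by $k^\zeta$. For finitely supported
$\xi,\eta$ with $\|\xi\|_0=\|\eta\|_0=1$, the function
$f(\zeta):=\langle T\Lambda^{-\zeta}\xi,\Lambda^\zeta\eta\rangle$ is a finite linear combination of the
exponentials $(j/k)^\zeta$. Thus it is entire and bounded on the strip $|{\rm Re}\,\zeta|\le 1/2$.
By assumption $|f|\le M$ on the two boundary lines, and hence $|f(s)|\le M$. It follows that
$\|Tz\|_s\le M\|z\|_s$ for finitely supported $z$. These sequences are dense in $\h^s$ and $T$ is
continuous on $\h^{-1/2}$, so the bound holds for all $z\in\h^s$.
\finishproof

\end{document}
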